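\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\roman*.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alin}{A_q^{\mathrm{Lin}}}
\newcommand{\KLP}{\mathrm{KrawtchoukLP}^{\F}_{\mathrm{Lin}}}
\newcommand{\FLP}{\mathrm{FourierLP}^{\F}_{\mathrm{Lin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}

\title{A Short Proof of Completeness of the\\
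Linear Programming Hierarchy for Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest size $\Alin(n,d)$ of a linear code of blocklength $n$ and distance
$d$ is unknown in general, even asymptotically. Coregliano, Jeronimo and Jones
extended Delsarte's linear program (LP) to a hierarchy and proved it
\emph{complete}: the bound at level $O_{\varepsilon,q}(n^2)$ is within a factor
$1+\varepsilon$ of $\Alin(n,d)$. Longer arguments later showed that the bound is
exact from level $n$ on.

We derive both statements from the Fourier form of the hierarchy in one
paragraph. The proof has the following features:
\begin{enumerate}
\item It uses only Poisson summation and the fact that a nonzero polynomial has
  no more roots than its degree.
\item It involves no error terms. The certificate is a single subspace, a
  Gabidulin code.
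\item It lowers the level of exactness to $n-d+1$, which we show is optimal
  whenever $d>qn/(q+1)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A basic problem of coding theory is to determine $\Alin(n,d)$, the maximum size
of a subspace of $\F_q^n$ whose nonzero words all have Hamming weight at least
$d$. The classical source of upper bounds is Delsarte's linear
program~\cite{Del73}. Its variables count codewords of each weight, and its
constraints hold for non-linear codes as well.

To make use of linearity, Coregliano, Jeronimo and Jones~\cite{CJJ22} introduced
programs $\KLP(n,d,\ell)$ over $\F=\F_q$ that count $\ell$-tuples of codewords
according to the weights of all their linear combinations. Level $\ell=1$ is
Delsarte's program, and the value at level $\ell$ is an upper bound on
$\Alin(n,d)^\ell$. Their main theorem~\cite[Theorem~6.1]{CJJ22} says that
\begin{equation}\label{eq:cjj}
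  \val(\KLP(n,d,\ell))^{1/\ell}\le(1+\varepsilon)\cdot\Alin(n,d)
  \qquad\text{whenever}\qquad
  \ell\ge\frac{9(n^2\ln q+1)}{(\ln(1+\varepsilon))^2}.
\end{equation}

\subsection{Our Contribution}

We give a short proof of~\eqref{eq:cjj} over every finite field. It gives
directly the stronger, exact statement first obtained in~\cite{CJJ23}.

\begin{theorem}[Completeness - Informal version of Theorem~\ref{thm:main}]
For $\ell\ge n$, we have
\[
  \val(\KLP(n,d,\ell))^{1/\ell}=\Alin(n,d).
\]
\end{theorem}

The idea is to treat matrices as polynomials. Let $k_0$ be the dimension of an
optimum code. A solution of the program is a function $f$ on $\ell\times n$
matrices, supported on matrices of rank at most $k_0$. As a linear map, such a
matrix has at least $q^{n-k_0}$ zeros, so it cannot come from a nonzero
polynomial over $\F_{q^\ell}$ of degree less than $q^{n-k_0}$. The linear maps
given by polynomials of such low degree form a subspace of codimension
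$k_0\ell$. Summing $f$ over this subspace bounds its value by $q^{k_0\ell}$.

The same proof improves the level. This refinement is not needed
for~\eqref{eq:cjj}.

\begin{proposition}[First exact level - Informal version of
Proposition~\ref{prop:upper} and Corollary~\ref{cor:sharp}]
The hierarchy is exact at every level $\ell\ge n-d+1$. If $d>qn/(q+1)$, then
$k_0=1$ and it is exact at no lower level.
\end{proposition}

This answers in the negative the question, raised in the conclusion
of~\cite{CJJ22}, of whether level $O(k_0)$ is always exact.

\subsection*{More on Related Work}

We know of four earlier proofs of completeness. The original one~\cite{CJJ22}
passes to a semi-definite program, bounds each variable separately, counts the
matrices of rank at most $k_0$, and then estimates the level at which the
overcount is absorbed by $(1+\varepsilon)^\ell$. Loyfer and
Linial~\cite[Section~3.4]{LL23} shortened this argument in the binary case by
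removing the semi-definite program, keeping the other three steps. Theirs is the
simplest earlier proof that we know. Both counting proofs give only
approximate completeness, at a level quadratic in $n$.

Exactness at level $n$ was proved in~\cite{CJJ23} by symmetrizing under
$\mathrm{GL}_\ell(\F)$, applying M\"obius inversion on the lattice of subspaces,
and running a mass transfer argument on the resulting pseudoprobabilities.
Coregliano, Jeronimo, Jones, Linial and Loyfer~\cite{CJJLL26} reproved it by
constructing a solution to a subspace-symmetric form of the dual program.

From these works we keep the Fourier formulation and the observation that only
the rank of a matrix matters, both of which go back to~\cite{CJJ22}. All the
remaining steps are replaced by Lemma~\ref{lem:rank}, whose proof has a single
inequality on $f$ and no count of low-rank matrices.

The two ingredients of that lemma are classical. The subspace is the maximum
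rank distance code of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. The
inequality is the subgroup case of Delsarte's clique--coclique
bound~\cite[Theorem~3.9]{Del73}. Combining them is the standard way to bound a
\emph{set} of matrices whose differences have small rank (see,
e.g.,~\cite[Lemma~2.1]{SKO22}). Our contribution is to notice that this
combination proves completeness of the hierarchy, a connection we have not found
in the literature. Both ingredients are proved below.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:hierarchy} recalls
the hierarchy and its Fourier form. The completeness proof is in
Section~\ref{sec:completeness}, and the refinement of the level is in
Section~\ref{sec:level}. Section~\ref{sec:concl} lists open problems.
Appendix~\ref{sec:deferred} checks that the hierarchy is well defined.

\section{Preliminaries}\label{sec:prelim}

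Fix a field $\F$ with $q$ elements, integers $n,\ell\ge1$ and
$d\in\{0,\dots,n\}$. We write $|x|$ for the Hamming weight of a word $x$ and put
$k_0\coloneqq\log_q\Alin(n,d)$. An $\ell$-tuple of words is viewed as the rows
of a matrix $X\in\F^{\ell\times n}$. We call $X$ \emph{valid} if no word in its
row space has weight in $\{1,\dots,d-1\}$. That row space is then a linear code
of distance at least $d$, so
\begin{equation}\label{eq:valid}
  \text{every valid matrix has rank at most }k_0.
\end{equation}

Let $\chi$ be a non-trivial additive character of $\F$ and let
$\ip{X}{Y}\coloneqq\sum_{i,j}X_{ij}Y_{ij}$. The (unnormalized) \emph{Fourier
transform} of $f\colon\F^{\ell\times n}\to\R$ is
\[
  \widehat f(Y)\coloneqq\sum_X f(X)\,\chi(\ip{X}{Y}).
\]
We write $\widehat f\ge0$ if all its values are real and non-negative. For a
subspace $W$ of matrices, $W^\perp$ is taken with respect to
$\ip{\cdot}{\cdot}$, so $|W|\cdot|W^\perp|=q^{n\ell}$. A nonzero linear
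functional on $W$ takes all values equally often, which gives
$\widehat{\one_W}=|W|\cdot\one_{W^\perp}$. Taking $W=G^\perp$ and exchanging the
order of summation yields the following.

\begin{fact}[Poisson summation]\label{fact:poisson}
For every subspace $G\le\F^{\ell\times n}$, we have
\[
  \sum_{Y\in G^\perp}\widehat f(Y)=|G^\perp|\sum_{X\in G}f(X).
\]
\end{fact}

\section{The Krawtchouk Hierarchy and Its Unsymmetrized Formulation}
\label{sec:hierarchy}

The material in this section is from~\cite{CJJ22}, and every known completeness
proof starts from an unsymmetrized formulation of this kind.

The \emph{configuration} of $X\in\F^{\ell\times n}$ is the function
$u\mapsto|uX|$ on row vectors $u\in\F^\ell$. We identify a configuration with
the set of matrices that have it. These matrices are either all valid or all
invalid, and the zero configuration is $\{0\}$. For configurations $g$ and $h$,
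the \emph{higher-order Krawtchouk polynomial} is
\[
  K_h(g)\coloneqq\sum_{Y\in h}\chi(\ip{X}{Y}),
\]
where the choice of $X\in g$ is irrelevant (see Appendix~\ref{sec:deferred}).

\begin{definition}\label{def:lp}
The program $\KLP(n,d,\ell)$, on the left, has one variable $a_g$ per
configuration. The program $\FLP(n,d,\ell)$, on the right, has one variable
$f(X)$ per matrix.
\begin{align*}
  \max\quad & \textstyle\sum_g a_g
  & \max\quad & \textstyle\sum_X f(X)\\
  \text{s.t.}\quad & a_0=1
  & \text{s.t.}\quad & f(0)=1
  && \text{(Normalization)}\\
  & a_g=0\quad\forall g\text{ invalid}
  && f(X)=0\quad\forall X\text{ invalid}
  && \text{(Distance)}\\
  & \textstyle\sum_g K_h(g)\,a_g\ge0\quad\forall h
  && \widehat f\ge0
  && \text{(MacWilliams)}\\
  & a_g\ge0\quad\forall g
  && f\ge0
  && \text{(Non-negativity)}
\end{align*}
\end{definition}

\begin{proposition}\label{prop:equiv}
The two programs have the same value.
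\end{proposition}

\begin{proof}
Suppose that $a_g=\sum_{X\in g}f(X)$ for all $g$. Then the objectives agree, and
\begin{equation}\label{eq:sym}
  \sum_g K_h(g)\,a_g=\sum_{Y\in h}\widehat f(Y)\qquad\text{for every }h.
\end{equation}
Thus a feasible $f$ gives a feasible $a$. Conversely, given a feasible $a$, set
$f(X)\coloneqq a_g/|g|$ for $X\in g$. On each $h$, the function $\widehat f$
takes the constant value $\sum_g K_g(h)\,a_g/|g|$, which is non-negative
by~\eqref{eq:sym}. The other constraints on $f$ are immediate.
\end{proof}

\section{Main Properties of the Hierarchy}

\subsection{Completeness for Linear Codes}\label{sec:completeness}

\begin{theorem}[Completeness]\label{thm:main}
For every finite field $\F$ of size $q$, every $d\in\{0,\dots,n\}$ and every
$\ell\ge n$, we have
\[
  \val(\KLP(n,d,\ell))=\Alin(n,d)^\ell.
\]
In particular, \eqref{eq:cjj} holds for every $\varepsilon\in(0,1)$.
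\end{theorem}

The whole argument is in the next lemma, which we state in terms of rank so that
it can be reused in Section~\ref{sec:level}.

\begin{lemma}\label{lem:rank}
Let $0\le k\le n\le\ell$. If $f\colon\F^{\ell\times n}\to\R$ satisfies $f(0)=1$
and $\widehat f\ge0$, and vanishes on all matrices of rank greater than $k$,
then $\sum_Xf(X)\le q^{k\ell}$.
\end{lemma}

\begin{proof}
Identify $\F^\ell$ with the field $L$ of size $q^\ell$, and $\F^n$ with an
$n$-dimensional subspace $U\le L$. Matrices are then the $\F$-linear maps
$U\to L$. Since $t\mapsto t^q$ is $\F$-linear, each of the $q^{\ell(n-k)}$
polynomials
\[
  P(t)=\sum_{0\le j<n-k}c_j\,t^{q^j}\qquad(c_j\in L)
\]
restricts on $U$ to a matrix $X_P$. A nonzero $P$ has fewer than $q^{n-k}$
roots, so $\rk X_P>k$; hence $X_P\ne0$ and $f(X_P)=0$. The $X_P$ therefore form
a subspace $G$ of size $q^{\ell(n-k)}$ on which $f$ sums to $f(0)=1$. By
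$\widehat f\ge0$ and Fact~\ref{fact:poisson},
\[
  \sum_Xf(X)=\widehat f(0)
  \le\sum_{Y\in G^\perp}\widehat f(Y)
  =|G^\perp|\sum_{X\in G}f(X)
  =q^{k\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:equiv}, we may work with $\FLP(n,d,\ell)$. Its value is
at most $q^{k_0\ell}$ by~\eqref{eq:valid} and Lemma~\ref{lem:rank}. This value
is attained by $f=\one_{C^\ell}$, where $C^\ell$ is the subspace of matrices
with all rows in an optimum code $C$. Finally, the hypothesis of~\eqref{eq:cjj}
implies $\ell\ge n$, since $\ln(1+\varepsilon)<1$ and $9\ln q>1$.
\end{proof}

\begin{remark}
The proof gives a combinatorial reason for completeness. Join two matrices by an
edge when their difference is invalid; this is the exclusion graph
of~\cite{CJJ22}. Then $C^\ell$ is an independent set of size $q^{k_0\ell}$, and
the cosets of $G$ partition the graph into $q^{k_0\ell}$ cliques.
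\end{remark}

\begin{remark}
Lemma~\ref{lem:rank} uses neither the constraint $f\ge0$ nor the Hamming weight.
So we may forbid an arbitrary set of nonzero words, as one does for
$\varepsilon$-balanced codes. For $\ell\ge n$, the Fourier program then has
value $|C|^\ell$, where $C$ is a largest linear code avoiding that set.
\end{remark}

\subsection{The First Exact Level}\label{sec:level}

In this section we assume $d\ge1$, and we call level $\ell$ \emph{exact} if
$\val(\KLP(n,d,\ell))=\Alin(n,d)^\ell$. We first lower the level by puncturing,
as in the Singleton bound.

\begin{proposition}\label{prop:upper}
Every level $\ell\ge n-d+1$ is exact.
\end{proposition}

\begin{proof}
Let $m\coloneqq n-d+1$. A code of distance at least $d$ projects injectively to
its first $m$ coordinates, so $k_0\le m\le\ell$. Given a feasible $f$, sum out
the last $d-1$ columns:
\[
  f'(X')\coloneqq\sum_{X''\in\F^{\ell\times(d-1)}}f(X'\mid X'')
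  \qquad(X'\in\F^{\ell\times m}).
\]
We have $f'(0)=1$, because $(0\mid X'')$ is invalid for $X''\ne0$. Moreover
$\widehat{f'}(Y')=\widehat f(Y'\mid0)\ge0$, and $f'$ vanishes on matrices of
rank greater than $k_0$ by~\eqref{eq:valid}. Lemma~\ref{lem:rank}, with $m$ in
place of $n$, gives $\sum f=\sum f'\le q^{k_0\ell}$. Equality is attained by
$\one_{C^\ell}$ as before.
\end{proof}

In the other direction, level $\ell$ cannot be exact if an optimum code already
fits in $n-\ell$ coordinates.

\begin{proposition}\label{prop:lower}
If $1\le\ell\le n-d$ and $\Alin(n-\ell,d)=\Alin(n,d)$, then level $\ell$ is not
exact.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_N\le\F^n$ be all the optimum codes and let
$Q\coloneqq q^{k_0\ell}$. Note that $Q>1$, since $d\le n$. The function
\[
  f\coloneqq\frac{1}{2N-1}\Bigl(2\sum_{i=1}^N\one_{C_i^\ell}-\one_{\{0\}}\Bigr)
\]
satisfies the normalization, distance and non-negativity constraints, and its
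value is $(2NQ-1)/(2N-1)>Q$. Its Fourier transform is given by
\[
  (2N-1)\,\widehat f(Y)=2Q\cdot|\{i: C_i\subseteq\ker Y\}|-1,
\]
so it remains to find an optimum code inside $\ker Y$. This kernel has dimension
at least $n-\ell$, so its projection to some $n-\ell$ coordinates is surjective.
A linear right inverse $\F^{n-\ell}\to\ker Y$ of this projection is injective
and does not decrease weights. By hypothesis, it maps an optimum code of
blocklength $n-\ell$ to one of the $C_i$.
\end{proof}

\begin{corollary}\label{cor:sharp}
If $qn/(q+1)<d\le n$, then $k_0=1$, and level $\ell$ is exact if and only if
$\ell\ge n-d+1$.
\end{corollary}

\begin{proof}
A two-dimensional code has $q+1$ lines through the origin, and each coordinate
vanishes on at least one of them. Its distance is therefore at most $qn/(q+1)$.
Hence $\Alin(n',d)=q$ for all $d\le n'\le n$, and
Propositions~\ref{prop:upper} and~\ref{prop:lower} apply.
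\end{proof}

For example, if $n=(q+1)t$ and $d=qt+1$, then $k_0=1$ while the first exact
level is $t=n/(q+1)$.

\section{Conclusion}\label{sec:concl}

We have shown that completeness of the Krawtchouk hierarchy follows from summing
a feasible solution over one Gabidulin code. Any subspace of matrices with no
nonzero valid element gives a bound in the same way. Ours depends on $k_0$, so
it does not by itself give new bounds on $\Alin(n,d)$.

Two questions remain about the level. What is the first exact level when $d/n$
is a constant below $1-1/q$? And does level $O(k_0)$ always determine
$\Alin(n,d)$ after rounding the bound down to a power of $q$?
Corollary~\ref{cor:sharp} rules out only exact equality. It would also be
interesting to find an equally short proof for the hierarchy of Loyfer and
Linial~\cite{LL23}, which has a different objective function and is also exact
at level $n$~\cite{CJJ23}.

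\appendix

\section{Deferred Proofs}\label{sec:deferred}

This appendix concerns only the definition of the hierarchy. The lemma below is
a consequence of the MacWilliams extension theorem, and we include a character
proof in the manner of Ward and Wood~\cite{WW96}.

\begin{lemma}
The sum $\sum_{Y\in h}\chi(\ip{X}{Y})$ depends only on $h$ and on the
configuration of $X$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the columns of $X$. For $z\in\F^\ell$, let $\mu(z)$ be
the number of pairs $(i,c)$ with $c\in\F$ and $cv_i=z$. For every $u\in\F^\ell$,
\[
  \sum_z\mu(z)\,\chi(u\cdot z)
  =\sum_{i=1}^n\sum_{c\in\F}\chi(c\,(u\cdot v_i))
  =q\,(n-|uX|).
\]
By Fourier inversion, the configuration of $X$ determines $\mu$. For $z\ne0$,
the value $\mu(z)$ counts the columns that are nonzero multiples of $z$. Hence
any matrix with the same configuration as $X$ has the form $XM$ for a monomial
matrix $M$. Now $\ip{XM}{Y}=\ip{X}{YM^\top}$, and $Y\mapsto YM^\top$ permutes
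$h$.
\end{proof}

For $q>2$, the hierarchy is defined in~\cite{CJJ22} as the Delsarte program of
the translation scheme whose classes are the configurations. Its MacWilliams
inequalities are indexed by the dual classes, that is, the maximal sets on which
all the functions $\widehat{\one_g}$ are constant. By the lemma, these functions
are constant on configurations. They are also linearly independent, so they span
the space of all functions that are constant on configurations. Thus the dual
classes are exactly the configurations, and that program is the one in
Definition~\ref{def:lp}.

\end{document}
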